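\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amsthm}
\usepackage{geometry}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short proof that scheduling with two non-unit job lengths\\ is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A basic question in scheduling is whether jobs with release times and deadlines can be run on one machine without preemption.
Elffers and de Weerdt showed that this question is NP-complete even if only two job lengths occur, for any fixed integers $p>q>1$.
Their proof passes through an auxiliary problem in which jobs have two deadlines, and returns to the original problem by an exchange argument.
We give a shorter proof that needs neither.
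It is a single reduction from satisfiability, obtained by making their construction uniform.
One induction shows that every feasible schedule of the resulting instance already has the intended form, and a satisfying assignment then follows by the pigeonhole principle.
\end{abstract}

\section{Introduction}
This paper is about sequencing jobs on one machine when each job has to be run, without interruption, inside its own time interval.
This is the decision version of the problem written $1|r_i|L_{\max}$ in three-field notation.

\begin{definition}[Single machine scheduling with release times and deadlines]
An instance is a finite list of jobs $([r,d],\ell)$.
The integers $r$ and $d$ are the release time and the deadline of the job, $[r,d]$ is its availability interval, and the positive integer $\ell$ is its length.

\textbf{Question:} can every job be given a real start time $t$ with $r\le t\le d-\ell$, in such a way that no two of the intervals $[t,t+\ell)$ meet?
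Such a choice is called a \emph{feasible schedule}.
\end{definition}

With unrestricted job lengths the problem is strongly NP-complete \citep{GJ79}.
Polynomial-time algorithms exist when all jobs are equally long \citep{GJST81}, and when the lengths are $1$ and $p$ \citep{Sgall12}.
The case of two arbitrary lengths was left open by \citet{SW89} and \citet{Sgall12}.
It was settled by \citet{EdW14}, whose theorem we reprove.
Jobs of length $p$ are called \emph{long}, and jobs of length $q$ \emph{short}.

\begin{theorem}[Elffers and de Weerdt]\label{thm:main}
For every fixed pair of integers $p>q>1$, single machine scheduling with release times and deadlines and with set of job lengths $\{p,q\}$ is NP-complete, even in the strong sense.
\end{theorem}

The proof of \citet{EdW14} is the simplest one we know of; they report that another proof, in Elffers' master's thesis, needs more kinds of gadgets.
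They define an auxiliary problem $\operatorname{AUX}(p,q)$, in which certain jobs have an early and a late deadline, and one job out of each of a list of pairs has to meet its early deadline.
They reduce satisfiability to this problem.
A second reduction leads to the original problem, and is proved correct by rearranging an arbitrary feasible schedule through a sequence of exchanges.

Our construction is derived from theirs, and the following ideas are due to them:
bins before time $0$ that are served by inner and outer jobs;
one section per literal, in which a unit of delay stands for falsity;
the deadlines of the clause blocks, and counting late jobs along a clause;
and the availability intervals of the jobs that we call switch jobs, which occur in their literal blocks.
Our contribution is to show that the auxiliary problem and the exchange argument can both be dropped.
We create the long and short jobs of all blocks by one rule, so that a literal block differs from a clause block only in its deadlines and in one extra job.
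A single induction (Proposition~\ref{prop:form}) then locates all jobs in every feasible schedule.
The only outside result we use is that satisfiability in conjunctive normal form is NP-complete \citep{Cook71}.

\section{Overview of the reduction}
Fix $p>q>1$.
From a formula $\varphi$ with $n$ variables and $m$ clauses we build an instance $I(\varphi)$ with $O(nm)$ jobs.
The time after $0$ is divided into \emph{blocks}, which we think of as a table with a row for each literal, a column for each clause, and one extra column.
The time before $0$ is divided into \emph{bins}, one for every two vertically adjacent blocks.
Every block and every bin will receive one long and one short job, and each block in the extra column receives one more short job.
The only real freedom is the order of these jobs, and whether a row is delayed by one time unit.

We prove the following two statements.

\begin{lemma}[Satisfying assignment $\Rightarrow$ feasible schedule]\label{lem:forward}
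If $\varphi$ is satisfiable, then $I(\varphi)$ has a feasible schedule.
\end{lemma}

\begin{lemma}[Feasible schedule $\Rightarrow$ satisfying assignment]\label{lem:backward}
If $I(\varphi)$ has a feasible schedule, then $\varphi$ is satisfiable.
\end{lemma}

\section{Reduction from satisfiability to the scheduling problem}
Let $\varphi$ have variables $x_1,\dots,x_n$ and clauses $C_1,\dots,C_m$, where $n,m\ge1$.
We start with the intuition.
The construction and the proof that follow do not depend on it.

\subsection{Informal description}
Each block has a pair of long jobs and a pair of short jobs.
A pair consists of an \emph{outer} job and an \emph{inner} job, where the inner job is released later and has the stricter deadline.
One job of the pair will run in the block and the other in a bin.
A bin is shared by the long pair of one block and the short pair of the block below it.
The first job in the bin has to be an outer job, so \emph{each bin leaves at most one outer job to the blocks}.

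The last job of a clause block is too late for an inner job, unless the literal of its row occurs in the clause and the row is not delayed.
The column of a clause has $2n$ blocks but only $2n-1$ bins, so this exception has to occur somewhere in the column.
We therefore read ``not delayed'' as ``true''.

It remains to keep $x$ and $\neg x$ from both being true.
The first block of each row has an extra job, which dictates the order in that block if the row is not delayed.
It puts the long job last in the row of $x$, and the short job last in the row of $\neg x$.
These would be two outer jobs from the same bin.
Figure~\ref{fig:example} shows a complete instance.

\begin{figure}[ht]\centering
\begin{tikzpicture}[xscale=0.31,yscale=0.55,font=\scriptsize]
\foreach \a/\b in {-9/-7,-2/0,13/15,28/30}
  {\fill (\a,0) rectangle (\b,1);}
\foreach \a/\b/\lab in {-14/-11/O,-5/-2/I,4/7/O,7/10/I,20/23/I,23/26/I}
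  {\draw[fill=red!25] (\a,0) rectangle node {\lab} (\b,1);}
\foreach \a/\b/\lab in {-11/-9/I,-7/-5/O,0/2/I,2/4/X,10/12/I,16/18/I,18/20/X,26/28/O}
  {\draw[fill=blue!20] (\a,0) rectangle node {\lab} (\b,1);}
\draw[red] (-3.5,1) -- (-3.5,1.5) -- (5.5,1.5) -- (5.5,1);
\draw[red] (-12.5,1) -- (-12.5,2) -- (8.5,2) -- (8.5,1);
\draw[blue] (-6,0) -- (-6,-0.5) -- (17,-0.5) -- (17,0);
\draw[blue] (-10,0) -- (-10,-1) -- (27,-1) -- (27,0);
\foreach \a/\b/\lab in {-14/-9/{bin 2},-7/-2/{bin 1},0/7/{block 1},7/12/{block 2},15/22/{block 3},22/27/{block 4}}
  {\draw (\a,-2.1) -- node[above] {\lab} (\b,-2.1);}
\foreach \a in {-14,-9,-7,-2,0,7,12,15,22,27}
  {\draw (\a,-1.9) -- (\a,-2.3) node[below] {$\a$};}
\end{tikzpicture}
\caption{\label{fig:example}
A feasible schedule of $I(\varphi)$ for $p=3$, $q=2$ and the formula whose only clause is $(x_1)$.
Long jobs are red, short jobs blue and separators black.
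The letters I, O and X mark inner, outer and switch jobs, and the two jobs of a pair are joined by a line.
Blocks 1 and 2 belong to $x_1$. Blocks 3 and 4 belong to $\neg x_1$, and their jobs are delayed by one unit.}
\end{figure}

\subsection{General reduction}
Put $k=m+1$ and $N=(2n-1)k$.

\begin{definition}[Time line]
From time $0$ onward we lay out $2n$ \emph{sections}, for the literals $x_1,\neg x_1,\dots,x_n,\neg x_n$ in this order, each followed by a \emph{separator} of length $q$.
A section consists of a \emph{literal block} of length $p+2q$, then a \emph{clause block} of length $p+q$ for each of $C_1,\dots,C_m$, and then one spare time unit.
The blocks are numbered $1,\dots,2nk$ from left to right, and block $c$ is the interval $[a_c,b_c]$.

Before time $0$ we lay out $N$ \emph{bins}.
Bin $i$ is the interval $[t_i,t_i+p+q]$, where $t_i=-i(p+2q)$, and it is followed by a separator of length $q$.
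\end{definition}

\begin{definition}[Reduction]
The instance $I(\varphi)$ has the following jobs.
\begin{enumerate}
\item For each separator, a short job whose availability interval is that separator.
\item For each literal block $c$, a short \emph{switch job}.
Its availability interval is $[a_c+1,\,a_c+2q]$ if the literal is positive, and $[a_c+q+1,\,a_c+p+q]$ if it is negative.
\item For each block $c$ and each length $\ell\in\{p,q\}$, an \emph{inner} and an \emph{outer} job
\[
([t_i+1,\;e_{c,\ell}],\ \ell)\qquad\text{and}\qquad([t_i,\;b_c+1],\ \ell),
\qquad\text{where } i=\begin{cases}c&\text{if }\ell=p,\\ c-k&\text{if }\ell=q.\end{cases}
\]
These two jobs are \emph{attached} to bin $i$.
If there is no bin $i$, we create instead a single \emph{unattached} inner job $([0,e_{c,\ell}],\ell)$.
\end{enumerate}
The \emph{early deadlines} $e_{c,\ell}$ are as follows.
\begin{center}
\begin{tabular}{l|cc}
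block $c$ & $e_{c,p}$ & $e_{c,q}$\\\hline
literal block of a positive literal & $b_c-1$ & $b_c+1$\\
literal block of a negative literal & $b_c+1$ & $b_c-1$\\
clause block of $C_j$, literal of the section in $C_j$ & $b_c$ & $b_c$\\
clause block of $C_j$, literal of the section not in $C_j$ & $b_c-1$ & $b_c-1$
\end{tabular}
\end{center}
\end{definition}

Thus bin $i$ is shared by the long jobs of block $i$ and the short jobs of block $i+k$, which has the same place in the next section.
The unattached jobs are the short inner jobs of the first section and the long inner jobs of the last section.
Measured from the start of its block, the start time of a switch job has to lie in
\begin{equation}\label{eq:switch}
[1,q]\ \text{ for a positive literal},\qquad [q+1,p]\ \text{ for a negative literal}.
\end{equation}

\subsection{Reduction proof}
We write $L$ for a long job, $X$ for a switch job, and $S$ for a short inner or outer job.

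\begin{proof}[Proof of Lemma~\ref{lem:forward}]
Take a satisfying assignment.
We first reserve positions for the jobs in the blocks, and decide afterwards which positions get inner jobs.
In each section the positions follow one another, block by block, without idle time.
They begin at the start of the section if its literal is true, and one unit later otherwise.
In literal blocks we use the orders
\begin{center}
\begin{tabular}{l|cc}
 & true & false\\\hline
positive literal & $S\,X\,L$ & $X\,L\,S$\\
negative literal & $L\,X\,S$ & $S\,X\,L$
\end{tabular}
\end{center}
The switch job starts at offset $q$ or $1$ in the first line and at offset $p$ or $q+1$ in the second, as allowed by~\eqref{eq:switch}.
For each clause $C_j$ choose a section $s_j$ whose literal is true and occurs in $C_j$.
The blocks of $C_j$ get the order $S\,L$ in the sections before $s_j$, and $L\,S$ in the others.

Call an $L$ or $S$ position \emph{late} if it ends after the early deadline for its block and length.
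All positions of block $c$ end by $b_c+1$, and all but the last end by $b_c+1-q\le b_c-1$.
So only the last position of a block can be late.
In the literal blocks this leaves just the $L$ of a true positive literal and the $S$ of a true negative literal.
In the blocks of $C_j$ it leaves just the $L$'s before section $s_j$ and the $S$'s after it, since in section $s_j$ the last position ends exactly at its early deadline.
Hence the $L$ of block $i$ and the $S$ of block $i+k$ are never both late.
Moreover, no $S$ in the first section and no $L$ in the last section is late, so the unattached jobs can take their positions.

For each bin $i$, choose a position that is not late among the $L$ of block $i$ and the $S$ of block $i+k$.
Give it its inner job, and give the other position its outer job.
Of the four jobs attached to bin $i$, an outer and an inner job of different lengths remain.
We run them in bin $i$, the outer job first.
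Together with the separator jobs, this is a feasible schedule.
\end{proof}

For the converse, we show that every feasible schedule distributes the jobs over blocks and bins in this manner.

\begin{proposition}\label{prop:form}
In every feasible schedule, the following holds for each block $c$.
Exactly one $L$ and one $S$ of block $c$, and its switch job if it has one, run within $[a_c,b_c+1]$.
Its other jobs run in the bins to which they are attached.
\end{proposition}

We call the jobs of block $c$ that run within $[a_c,b_c+1]$ its \emph{residents}.
Their total length is $b_c-a_c$.

\begin{proof}
We use induction on $c$, so suppose that the statement holds for all earlier blocks.
The separator jobs cannot move, and hence every other job runs inside a bin or inside a section.

No job of block $c$ starts in $[0,a_c)$.
Indeed, the residents of earlier blocks leave only one unit of free time in each earlier section, and only one unit between the start of the current section and $a_c+1$.
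A job starting in $[0,a_c)$ would need more than one unit in one of these intervals, because $q>1$.
So, by its deadline, every job of block $c$ that is not in a bin runs within $[a_c,b_c+1]$.

If the long jobs of block $c$ are attached, their release times exclude all bins except $1,\dots,c$.
No bin has room for two long jobs, and bins $1,\dots,c-1$ already hold one each.
So at most one long job of block $c$ is in a bin, and that bin is $c$.
If the short jobs of block $c$ are attached, their release times exclude all bins except $1,\dots,c-k$.
Bins $1,\dots,c-k-1$ are already full, and bin $c-k$ already holds a long job.
So at most one short job of block $c$ is in a bin, and that bin is $c-k$.
Unattached jobs and switch jobs are released too late for any bin.

Thus at least one $L$, at least one $S$, and the switch job if there is one, run within $[a_c,b_c+1]$.
They leave one unit of this interval free, which is too little for another job.
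The remaining jobs of block $c$ are therefore in their bins.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:backward}]
Take a feasible schedule.
By Proposition~\ref{prop:form}, bin $i$ is completely filled by two of the jobs attached to it.
The first of them starts at $t_i$, so it is an outer job.
Therefore:
\begin{equation}\label{eq:bin}
\text{of the two outer jobs attached to a bin, at most one is a resident.}
\end{equation}

Call block $c$ \emph{tight} if its residents fill exactly $[a_c,b_c]$.
Otherwise its last resident ends after $b_c$.
If a clause block $c$ is tight, then the residents of block $c-1$ must end by $a_c=b_{c-1}$, so that block is tight too.
Repeating this, we find that the literal block of the section is tight.

In a tight literal block $c$, the switch job starts at offset $0$, $q$, $p$ or $p+q$.
By~\eqref{eq:switch}, the order is $S\,X\,L$ for a positive literal and $L\,X\,S$ for a negative one.
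In both cases the last resident ends at $b_c$ while the early deadline for its length is $b_c-1$, so it is an outer job.
If the literal blocks of a variable and of its negation were both tight, these two outer jobs would be attached to the same bin, contrary to~\eqref{eq:bin}.
So there is an assignment that makes every literal with a tight literal block true.

Now consider a clause $C_j$.
It has $2n$ blocks, and their outer jobs are attached to only $2n-1$ bins.
By~\eqref{eq:bin}, one of these blocks, say $c$, has no outer resident.
Its last resident ends no earlier than $b_c$ and is an inner job, whose deadline is $b_c$ or $b_c-1$.
So this deadline is $b_c$, which means that the literal of the section occurs in $C_j$.
It also follows that block $c$ is tight, so the literal block is tight and the literal is true.
Hence the assignment satisfies $C_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
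The problem is in NP, since an order of the jobs can be checked by starting each job as early as possible.
The instance $I(\varphi)$ has $O(nm)$ jobs, its set of job lengths is $\{p,q\}$, and its release times and deadlines are integers of absolute value $O(nmp)$.
It can thus be written down in polynomial time, even in unary.
By Lemmas~\ref{lem:forward} and~\ref{lem:backward}, it has a feasible schedule if and only if $\varphi$ is satisfiable.
\end{proof}

\section{Discussion}
The exchange argument of \citet{EdW14} applies to every instance of their auxiliary problem, including instances with much free time after $0$.
We have not reproved that more general reduction, because Theorem~\ref{thm:main} does not need it.
In $I(\varphi)$ a block has no room for both of its long jobs, so one of them is forced into its bin.
That job leaves room for only one short job, which sends the other short job of the pair to a block in the next section.
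This chain of forced placements is the induction of Proposition~\ref{prop:form}.

The hypothesis $q>1$ is used twice.
In Proposition~\ref{prop:form} it ensures that a unit of free time cannot hold a job.
In Lemma~\ref{lem:forward} it ensures that a unit of delay can make only the last job of a block late.
Both statements fail for $q=1$, where the problem is solvable in polynomial time \citep{Sgall12}.

\end{document}
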